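\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mi}{I}
\DeclareMathOperator{\en}{h}
\DeclareMathOperator{\En}{H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cc}{C_{\mathsf{coh}}}
\newcommand{\herm}{^{\mathsf H}}
\newcommand{\tran}{^{\mathsf T}}

\begin{document}
\title{The Exact Price of Not Knowing a Sparse Fading Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, at every fixed SNR $\rho$, the leading term of the gap between the coherent and noncoherent capacities of a sparse block-fading channel. The channel has $S$ active taps among $L$ and is redrawn every $N$ symbols. Neither the positions nor the values of the taps are known. If the positions are uniformly random, and both $S$ and $L/S$ grow faster than $\ln^5(eN/S)$, the gap is
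\[
(1+o(1))\,\frac SN\ln\frac1\kappa\ \text{ nats per symbol},\qquad
\kappa=\int_0^\infty\frac{\rho t}{(1+\rho t)^2}e^{-t}\,dt .
\]
The price of a tap thus depends on the SNR alone. It contains neither the $\ln(L/S)$ of compressed sensing nor the $\ln(N/S)$ of the standard capacity bound. It is the same for Rayleigh taps and for a wide class of non-Gaussian taps, and it is unchanged if the positions are revealed to both ends. Gaussian inputs without pilots attain it, and the converse covers all inputs. The result holds for every support prior of small additive energy, and it fails without some such condition. A second, elementary result gives the high-SNR pre-log factor for an arbitrary channel law.
\end{abstract}

\begin{IEEEkeywords}
Additive energy, blind estimation, noncoherent capacity, phase retrieval, sparse channels.
\end{IEEEkeywords}

\section{Introduction}

We ask how much rate is lost when a sparse multipath channel is known to neither end of the link. The setting is the block-fading model of Kannu and Schniter \cite{KS}. A block of $N$ symbols carries a cyclic prefix, whose overhead is ignored, and meets an impulse response of length $L\le N$ with $S$ nonzero taps. In the frequency domain,
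\begin{equation}\label{model}
y_n=\sqrt\rho\,G_nx_n+v_n,\qquad G_n=\sum_{l\in\Lc}h_l\,\omega^{nl},\qquad n\in\mathbb Z_N,
\end{equation}
where $\omega=e^{-2\pi\mathrm i/N}$, $v\sim\CN(0,I)$ and $\E\|x\|^2\le N$. The support $\Lc$ is an $S$-element subset of $\{0,\dots,L-1\}$ drawn from a known prior. Support, taps and noise are redrawn independently in each block, and are independent of the input.

Given $\Lc$, the active taps are
\begin{equation}\label{taps}
h_l=(\xi_l+\sqrt\beta\,g_l)/\sqrt S,\qquad 0<\beta\le1 .
\end{equation}
The $g_l$ are i.i.d.\ $\CN(0,1)$. Independently of them, the $\xi_l$ are i.i.d.\ and circularly symmetric, with variance $1-\beta$ and finite moments of all orders. The constant $\beta$ and the law of $\xi_l$ stay fixed as $N$ grows. The case $\beta=1$ is the Rayleigh model of \cite{KS}. Rician taps with uniform phase are another example.

\emph{Notation}: Rates are in nats. We write $\mi$, $\En$ and $\en$ for mutual information, entropy and differential entropy. For vectors, $\odot$ and $|\cdot|^2$ act entrywise. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|X\|_{L^k}=(\E|X|^k)^{1/k}$. We put $\alpha=S/N$ and $\Lambda=\ln(e/\alpha)$. The symbol $h$ stands for the taps together with their positions. Constants in $O(\cdot)$ may depend on $\rho$, on the tap law, and on a fixed parameter $\epsilon$ where one is present. They never depend on $N$, $L$, $S$ or $\Lc$.

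\subsection{Preliminaries}

By circular symmetry, the law of $G_n$ depends on neither $n$ nor $\Lc$. The noncoherent and coherent capacities are
\[
C=\frac1N\sup_x\mi(x;y),\qquad \Cc=\frac1N\sup_x\mi(x;y|h)=\E\ln(1+\rho|G_0|^2).
\]
We call $(\Cc-C)N/S$ the \emph{price per tap}.

Let $A$ be the $N\times S$ matrix $(\omega^{nl})_{n,\,l\in\Lc}$ and let $r_n=S^{-1}\sum_{l\in\Lc}\omega^{nl}$. Then $A\herm A=NI$, $AA\herm=S(r_{n-n'})_{n,n'}$ and $\sum_n|r_n|^2=N/S$. The normalized \emph{additive energy} \cite{TV} of the support is
\begin{equation}\label{eta}
\eta=\frac{\#\{(l_1,l_2,l_3,l_4)\in\Lc^4:\ l_1+l_2\equiv l_3+l_4\ (\mathrm{mod}\ N)\}}{S^3}=\frac SN\sum_n|r_n|^4 .
\end{equation}
It obeys $\max\{\alpha,1/S\}\le\eta\le1$. We write $\bar\eta$ for its mean under the prior.

We use four standard facts.
\begin{enumerate}
\item[F1)] If $X$ has finite variance and $Z\sim\CN(0,I)$ is independent of $(X,Y)$, then $\frac{d}{d\gamma}\mi(X;\sqrt\gamma X+Z|Y)=\mmse(X|\sqrt\gamma X+Z,Y)$ \cite{GSV}.
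\item[F2)] Any random vector $z$ can be coupled with $z'\sim\CN(0,I)$ so that $\E\|z-z'\|^2$ is at most the relative entropy of the law of $z$ with respect to $\CN(0,I)$ \cite{Tal}.
\item[F3)] A cubic polynomial $P$ in Gaussian variables obeys $\|P\|_{L^4}=O(\|P\|_{L^2})$ \cite{Jan}.
\item[F4)] Independent zero-mean variables obey $\|\sum_iX_i\|_{L^k}^2=O(\sum_i\|X_i\|_{L^k}^2)$ for each fixed $k\ge2$ (the Marcinkiewicz--Zygmund inequality).
\end{enumerate}

\subsection{Existing Results on Noncoherent Capacity}

Building on \cite{LV,Vik}, Kannu and Schniter \cite{KS} proved that $C/\ln\rho\to1-S/N$ as $\rho\to\infty$ with $N$ fixed. Their argument bounds the value of knowing the support by $\ln\binom LS$. This is negligible in their limit, but at fixed SNR it is about $\ln(L/S)$ per tap. Pre-log factors have since been found for other models, including spatially sparse MIMO channels \cite{Xio}.

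At fixed SNR, the usual starting point is the identity \cite{BPS,DM}
\begin{equation}\label{ident}
\mi(x;y)=\mi(x;y|h)-\mi(h;y|x)+\mi(h;y).
\end{equation}
Discarding the last term gives the standard lower bound on capacity, versions of which appear in \cite{DM,JLM,DSBS}. For the model \eqref{model}, it bounds the price per tap by $\En(\Lc)/S+\ln(1+\rho N/S)$. For stationary fading with Gaussian inputs, the upper and lower bounds of \cite{DM} differ by at most a constant per symbol, but that constant does not vanish with the spread. Sparse channels are known to approach coherent performance in the wideband regime \cite{HS}. We know of no published result that gives the leading term of $\Cc-C$ for \eqref{model} at a fixed SNR.

\subsection{Our Contributions}

We show that the price per tap tends to $\ln(1/\kappa)$, where
\begin{equation}\label{kappa}
\kappa=\kappa(\rho)=\int_0^\infty\frac{\rho t\,e^{-t}}{(1+\rho t)^2}\,dt
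=\frac{(1+\rho)e^{1/\rho}E_1(1/\rho)-\rho}{\rho^2}
\end{equation}
and $E_1$ is the exponential integral. The price is $2.4$, $3.0$ and $5.0$ bits at $0$, $10$ and $20$ dB. The standard bound therefore overstates the loss by an unbounded factor, because the discarded term in \eqref{ident} cancels both of its growing logarithms. As $\rho\to\infty$, we have $\ln(1/\kappa)=\ln\rho-\ln\ln\rho+o(1)$, in agreement with the pre-log factor of \cite{KS}.

The constant $\kappa$ is the average Fisher information about a Rayleigh gain when the Gaussian input is unknown, divided by its value when the input is known. The asymptotics of Clarke and Barron \cite{CB} thus suggest the answer for Gaussian inputs. They do not prove it, since here the dimension grows, the support is unknown, and the taps are not identifiable from the output. Nor do they exclude that an input with memory does better.

Five open problems are listed in \cite{KS}. Our main theorem treats the one on non-Gaussian taps at finite SNR, for the class \eqref{taps}. Theorem~\ref{thm:any} treats four of them at the level of the pre-log factor.

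\subsection{Relation to Compressed Sensing and Phase Retrieval}

Compressed channel sensing \cite{Baj} finds the support from pilots, and its guarantees carry a logarithmic overhead per tap. Our input has no pilots. The receiver sees only the noisy power spectrum $|y|^2$, so learning the channel becomes a sparse Fourier phase retrieval problem. Uniqueness for that problem is studied in \cite{BE,GR}, and support recovery with Gaussian measurement matrices in \cite{TS}. We need a bound of a different kind: the conditional entropy of the support must be $o(S)$. To prove it, we reveal a few taps and use them as a reference, as in holography. Revealing a small part of the unknown is also the pinning device of \cite{Mon}.

\section{Noncoherent Capacity}

\subsection{Fixed SNR}

\begin{theorem}\label{thm:main}
Fix $\rho>0$ and a tap law \eqref{taps}. Along any sequence of parameters $(N,L,S)$ and support priors with $\bar\eta\Lambda^5\to0$,
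\begin{equation}\label{main}
C=\Cc-\frac SN\ln\frac1{\kappa(\rho)}+o\Big(\frac SN\Big).
\end{equation}
The i.i.d.\ $\CN(0,1)$ input attains this expansion. It remains valid if the support is revealed to the receiver, or to both ends with the power constraint imposed for each support.
\end{theorem}

\begin{IEEEproof}
The hypothesis forces $S\to\infty$ and $\alpha\to0$. For the Gaussian input, $\mi(x;y|h)=N\Cc$. Since $\xi$ is independent of $(x,y)$ given $h$, the chain rule gives
\[
N\Cc-\mi(x;y)=\mi(x;h|y)\le\En(\Lc|y)+\mi(h;\xi|y,\Lc)+\mi(x;h|y,\Lc,\xi).
\]
The first two terms on the right are $o(S)$ by Lemma~\ref{lem:supp}. The third is at most $S\ln(1/\kappa)+o(S)$ by Lemma~\ref{lem:known}.

Revealing the support cannot reduce capacity. By Markov's inequality, the supports with $\eta\Lambda^2\le(\bar\eta\Lambda^2)^{1/2}$ have probability tending to one. Lemma~\ref{lem:conv}, applied to the worst of them at each index of the sequence, bounds all their capacities by the right side of \eqref{main}. The remaining supports have capacity at most $\Cc$.
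\end{IEEEproof}

\begin{corollary}
For the uniform prior, \eqref{main} holds whenever $\min\{S,L/S\}/\Lambda^5\to\infty$.
\end{corollary}

\begin{IEEEproof}
At most $2S^2$ quadruples in \eqref{eta} have $\{l_1,l_2\}=\{l_3,l_4\}$. In any other solution the two pairs are disjoint. Among $\{0,\dots,L-1\}^4$, the numbers of such solutions with $4$, $3$ and $2$ distinct entries are at most $L^3$, $2L^2$ and $L$. A given set of $k$ positions lies in $\Lc$ with probability at most $(S/L)^k$. Hence $\bar\eta\le2/S+4S/L$.
\end{IEEEproof}

The corollary covers $S\sim N^a$ and $L\sim N^b$ for all $0<a<b\le1$. It also covers $L$ proportional to $N$ with $S/N\to0$ arbitrarily slowly.

\begin{remark}
Some condition on the support is necessary. Let $\beta=1$, and let $\Lc$ consist of the multiples of an integer $n=N/S\to\infty$, so that $\eta=1$. The channel splits into $S$ independent flat-fading blocks of length $n$. For one block with gain $G$, we may take the input invariant under a common phase rotation. Then $\arg G$ is independent of $(y,|G|)$, so the loss is at least
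\[
[n\Cc-\mi(x;y|G)]+\mi(\arg G;y\,|\,x,|G|).
\]
If $\|x\|^2\le\sqrt n$ with probability at least $1/2$, then $\mi(x;y|G)\le\frac n2\Cc(2\rho)+o(n)$ and the bracket diverges. Otherwise the last term diverges. The price per tap is therefore unbounded.
\end{remark}

\subsection{Arbitrary Channel Laws at High SNR}

In this subsection only, $G$ may have any distribution.

\begin{theorem}\label{thm:any}
Suppose that $\E|G_n|^2\le1$ for all $n$, and let $\Phi(\rho)=\mi(G;\sqrt\rho\,G+v)$. Then
\[
\frac1N\sum_n\E\ln(1+\rho|G_n|^2)-\ln2\ \le\ C+\frac{\Phi(\rho)}N\ \le\ \ln(1+2\rho)+\ln(1+\ln(1+\rho))+2 .
\]
If no $G_n$ has an atom at zero and $\Phi(\rho)/\ln\rho\to d_G$, then $C/\ln\rho\to1-d_G/N$.
\end{theorem}

\begin{IEEEproof}
Let $p=|x|^2$. Given $x$, the receiver observes $G_n$ at SNR $\rho p_n$. By F1 and the linear estimator, raising one of these SNRs from $s$ to $s'$ adds at most $\ln\frac{1+s'}{1+s}$ to the information about $G$. Hence
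\[
-\sum_n\E\ln\frac{1+\rho}{1+\rho\min\{p_n,1\}}\le\mi(G;y|x)-\Phi(\rho)\le\sum_n\E\ln\max\{p_n,1\}.
\]
The right inequality and \eqref{ident}, with Gaussian input, give the lower bound.

For the upper bound, $\en(y|x)=N\ln\pi e+\mi(G;y|x)$. With $k_n=\lfloor\ln(1+\rho p_n)\rfloor$, we have $\en(y_n)\le\En(k_n)+\ln\pi e+\E k_n+1$ and $\En(k_n)\le1+\ln(1+\E k_n)$. The left inequality above now gives
\[
\mi(x;y)+\Phi(\rho)\le\sum_n\big[2+\ln(1+\E k_n)+\E\ln(1+\rho\max\{p_n,1\})\big].
\]
Jensen's inequality completes the bound. Dividing by $\ln\rho$ gives the last claim.
\end{IEEEproof}

The limit $d_G$ is half the R\'enyi information dimension of $G$ viewed as a real vector \cite{WSV}. For a random nonempty support whose taps have any joint density, it equals $\E|\Lc|$. This covers non-Gaussian taps, correlated taps, a varying number of taps, and small but nonzero inactive taps (for which $d_G=L$). The bounds are uniform in $N$, so they also apply to the mutual information of any number of dependent blocks taken together. For stationary non-Gaussian fading, a lower bound on the pre-log factor was given in \cite{KL}.

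\section{Pilot-Free Transmission}\label{sec:known}

With Gaussian input,
\begin{equation}\label{blind}
|y_n|^2=\sigma_n^2(1+u'_n),\qquad\sigma_n^2=1+\rho|G_n|^2,
\end{equation}
where the $1+u'_n$ are i.i.d.\ unit exponentials independent of the channel. This section bounds the loss when $\Lc$ and $\xi$ are given.

\subsection{Splitting the Channel}

Fix $\Lc$ and $0\le\tau\le\beta$. We can write $h=m+\Delta$, where $\Delta\sim\CN(0,\frac\tau SI)$ is independent of $m$, and the $m_l$ are i.i.d.\ copies of $(\xi_l+\sqrt{\beta-\tau}\,g_l)/\sqrt S$. Put $M=Am$ and $D=A\Delta$, so that $G=M+D$ and $\E D_nD_{n'}^*=\tau r_{n-n'}$. Define
\[
\varsigma_n^2=1+\rho|M_n|^2,\qquad a_n=\frac{\rho|M_n|^2}{\varsigma_n^2},\qquad b_n=\frac{\rho M_n}{\varsigma_n^2},\qquad J_\tau=\E|b_n|^2 .
\]
Also let $\tilde r_n=|r_n|+S^{-1/2}$. Since $\eta\ge1/S$,
\begin{equation}\label{rt}
\frac SN\sum_n\tilde r_n^4\le16\eta .
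\end{equation}

\begin{lemma}\label{lem:cov}
Let $F:\mathbb C\to\mathbb C$ be bounded, with bounded derivatives up to order four. Then $\cov\{F(M_n),F(M_{n'})\}$ is $O(\tilde r_{n-n'})$, and it is $O(\tilde r_{n-n'}^2)$ if $F$ is even. Moreover, $J_\tau=\rho\,\kappa(\rho(1-\tau))+O(1/S)$.
\end{lemma}

\begin{IEEEproof}
Replace the $m_l$ one at a time by circular Gaussians of the same variance (Lindeberg's method). By circular symmetry, all moments up to order three agree. Each replacement therefore changes the expectations involved by $O(S^{-2})$, for a total of $O(1/S)$. This gives the formula for $J_\tau$.

In the Gaussian case, rotate $M_{n'}$ so that its correlation coefficient with $M_n$ is $|r_{n-n'}|$. By Mehler's formula \cite{Jan}, the Hermite components of degree $k$ contribute at most $|r_{n-n'}|^k$ times their squared norm to the covariance. An even function has no component of degree one.
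\end{IEEEproof}

\subsection{Blind Estimation of the Taps}

\begin{lemma}\label{lem:known}
For Gaussian input, if $\bar\eta\Lambda\to0$, then $\mi(x;h|y,\Lc,\xi)\le S\ln(1/\kappa)+o(S)$.
\end{lemma}

\begin{IEEEproof}
Fix $\Lc$ and $\epsilon\in(0,1)$. We have $\mi(x;h|y,\xi)=\mi(h;y|x,\xi)-\mi(h;y|\xi)$. By concavity,
\begin{equation}\label{first}
\mi(h;y|x,\xi)=\E\ln\det\Big(I+\frac{\beta\rho}SA\herm\diag(|x|^2)A\Big)\le S\ln\Big(1+\frac{\beta\rho}\alpha\Big).
\end{equation}

To bound $\mi(h;y|\xi)$ from below, let $h^\gamma=\sqrt\gamma\,h+Z$ with independent $Z\sim\CN(0,I)$. By F1, for any $\Gamma>0$,
\[
\mi(h;y|\xi)\ge\mi(h^\Gamma;y|\xi)=\int_0^\Gamma\big[\mmse(h|\xi,h^\gamma)-\mmse(h|\xi,h^\gamma,y)\big]d\gamma .
\]
The integrand is nonnegative. The estimate $m=\E\{h|\xi,h^\gamma\}$ splits $h$ as above, with $1/\tau=1/\beta+\gamma/S$, and the first MMSE equals $\tau$. Changing variables,
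\begin{equation}\label{ladder}
\mi(h;y|\xi)\ge S\int_{\epsilon\alpha}^{(1-\epsilon)\beta}\big[\tau-\mmse(\Delta|m,y)\big]\frac{d\tau}{\tau^2}.
\end{equation}

On this range, $J=J_\tau$ is bounded away from zero for large $S$. Let $\psi_n=b_n/\varsigma_n^2$ and form the statistic
\[
s=N^{-1}A\herm\big[\psi\odot(|y|^2-\varsigma^2-\rho\tau)\big].
\]
Substitute \eqref{blind} and $\sigma_n^2=\varsigma_n^2+2\rho\re(M_n^*D_n)+\rho|D_n|^2$. This gives
\begin{align*}
s&=J\Delta+N^{-1}A\herm w+N^{-1}A\herm(\psi\odot\sigma^2\odot u'),\\
w_n&=(|b_n|^2-J)D_n+b_n^2D_n^*+\rho\psi_n(|D_n|^2-\tau).
\end{align*}
The three terms of $s$ are orthogonal in mean square, because $\E D_n^*w_n=0$ and $u'$ is independent with mean zero.

The functions $|b_n|^2-J$, $b_n^2$ and $\psi_n$ of $M_n$ have mean zero, and the first two are even. By Lemma~\ref{lem:cov}, each of the three summands of $w$ has covariance $O(\tau\tilde r_{n-n'}^3)$. Since $AA\herm=S(r_{n-n'})$, \eqref{rt} gives $\E\|N^{-1}A\herm w\|^2=O(\tau\eta)$. The last term of $s$ has mean square
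\[
\alpha\E|\psi_n|^2\sigma_n^4=\alpha J+O(\alpha\tau)=\alpha J+O(\tau\eta).
\]
Estimating $\Delta$ by $cs$, with $c=\tau/(\alpha+\tau J)\le1/J$, we obtain
\[
\mmse(\Delta|m,y)\le(1-cJ)^2\tau+c^2\alpha J+O(\tau\eta)=\tau-\frac{\tau^2}{\tau+\alpha/J}+O(\tau\eta).
\]

By Lemma~\ref{lem:cov}, $1/J_\tau\le1/(\rho\kappa)+O(\tau+1/S)$. Hence $\tau+\alpha/J_\tau\le(1+O(\eta))(\tau+\alpha/(\rho\kappa))$, and \eqref{ladder} gives
\[
\frac1S\mi(h;y|\xi)\ge\ln\frac{\beta\rho\kappa}\alpha+\ln\frac{1-\epsilon}{1+\epsilon\rho\kappa}-O(\eta\Lambda).
\]
Subtract this from \eqref{first}, average over $\Lc$, pass to the limit, and let $\epsilon\to0$.
\end{IEEEproof}

\section{Blind Channel-Support Decoding}

The output cannot identify the support exactly, since a cyclic shift of the taps leaves \eqref{blind} unchanged. It nevertheless removes almost all of the uncertainty.

\begin{lemma}\label{lem:supp}
For Gaussian input, if $\bar\eta\Lambda^5\to0$, then $\En(\Lc|y)=O(S\bar\eta^{1/5}\Lambda)=o(S)$ and $\mi(h;\xi|y,\Lc)=o(S)$.
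\end{lemma}

\begin{IEEEproof}
\emph{The reference.} Let $\Kc$ be a uniformly random subset of $\Lc$ of size $\delta S=\lceil\bar\eta^{1/5}S\rceil$. As $\bar\eta\ge1/S$, we have $\bar\eta^{1/5}\le\delta\le2\bar\eta^{1/5}$. For $l\in\Kc$, let $q_l$ be $h_l$ plus independent $\CN(0,1/S)$ noise. Set $q_l=0$ off $\Kc$ and $h_l=0$ off $\Lc$. The reference $R=(\Kc,q)$ depends on the other variables only through $h$, and
\begin{equation}\label{seed}
\mi(h;R)\le\ln\binom N{\delta S}-\ln\binom S{\delta S}+\delta S\ln2=O(\delta S\Lambda).
\end{equation}

\emph{The statistic.} With $B_n=\sum_lq_l\omega^{nl}$, let
\[
s_l=\frac1{\rho N}\sum_nB_n(|y_n|^2-1-\rho)\,\omega^{-nl},\qquad l\in\mathbb Z_N .
\]
We claim that
\begin{equation}\label{four}
\E\sum_l|s_l-\delta h_l|^4=O(\delta^2\bar\eta/S).
\end{equation}
Condition on $(\Lc,\Kc)$. By \eqref{blind},
\[
s_l=\sum_{i+j-k\equiv l}q_ih_jh_k^*-q_l+w'_l,\qquad w'_l=\frac1{\rho N}\sum_nB_n\sigma_n^2u'_n\omega^{-nl}.
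\]
Separating the terms with $k\in\{i,j\}$ gives
\[
s_l-\delta h_l=h_l\Big(\sum_iq_ih_i^*-\delta\Big)+q_l(\|h\|^2-1-|h_l|^2)+w_l+w'_l .
\]
Here $w_l$ is the sum of $q_ih_jh_k^*$ over
\[
\mathcal T_l=\{(i,j,k)\in\Kc\times\Lc^2:\ i+j-k\equiv l,\ k\notin\{i,j\}\}.
\]

The first two terms vanish off $\Lc$. By F4 and H\"older's inequality, their $L^4$ norms are $O(1/S)$. They contribute $O(S^{-3})$ to \eqref{four}, which suffices because $\delta^2\bar\eta\ge S^{-7/5}$. Applying F4 to $u'$, and then to $B_n$ and $G_n$, gives $\E|w'_l|^4=O(\delta^2/N^2)$. These terms contribute $O(\delta^2/N)$, which suffices because $\bar\eta\ge\alpha$.

Now expand $\E|w_l|^4$. The pairs $(h_i,q_i)$ are independent, and each is invariant under a common phase rotation. So a term vanishes unless each index occurs equally often with and without conjugation, and every surviving term is $O(S^{-6})$. If both $q_i$ and $h_i$ are replaced by $g_i$, with the $g_i$ i.i.d.\ $\CN(0,1)$, those same terms have expectation at least one and the others vanish. Therefore
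\[
\E|w_l|^4=O(S^{-6})\,\E\Big|\sum_{\mathcal T_l}g_ig_jg_k^*\Big|^4=O(S^{-6}|\mathcal T_l|^2).
\]
The last step uses F3 and the orthogonality of the monomials with distinct $(\{i,j\},k)$. By Parseval's identity,
\[
S^{-6}\sum_l|\mathcal T_l|^2\le\frac1N\sum_n\Big|\frac1S\sum_{i\in\Kc}\omega^{ni}\Big|^2|r_n|^4\le\frac{\delta^2\eta}S .
\]
Averaging over $\Lc$ proves \eqref{four}.

\emph{The support.} Let $\hat\Lc=\{l:|s_l|^2>\delta^3/S\}$. A position $l$ is misclassified only in one of two cases.
\begin{itemize}
\item $l\in\Lc$ and $|h_l|^2\le4\delta/S$. By \eqref{taps}, this happens on average for at most $4\delta S/\beta$ positions.
\item $|s_l-\delta h_l|^2>\delta^3/S$. By \eqref{four}, this happens on average for $O(S\bar\eta/\delta^4)=O(\delta S)$ positions.
\end{itemize}
Summing the binary entropies of the $N$ error indicators and using concavity gives
\[
\En(\Lc|y,R)=O\big(\delta S\ln(e/(\delta\alpha))\big)=O(\delta S\Lambda).
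\]
Since $\En(\Lc|y)\le\En(\Lc|y,R)+\mi(h;R)$, the first claim follows from \eqref{seed}.

\emph{The non-Gaussian part.} Let $I_0=\mi(\xi_l;\xi_l+\sqrt\beta g_l)\le\ln(1/\beta)$. Since $\xi$ is independent of $(y,R)$ given $h$,
\[
\mi(h;\xi|y,\Lc)\le\mi(h;R)+\mi(h;\xi|y,R,\Lc)=\mi(h;R)+SI_0-\mi(\xi;y,R|\Lc).
\]
Let $U$ be uniform on $\Lc$. As the $\xi_l$ are i.i.d., $\mi(\xi;y,R|\Lc)\ge S\,\mi(\xi_U;\sqrt S\,s_U/\delta)$. By \eqref{four},
\[
\E|\sqrt S(s_U/\delta-h_U)|^4=O(\bar\eta/\delta^2)\to0 .
\]
Mutual information is lower semicontinuous under weak convergence, so $\mi(\xi_U;\sqrt S\,s_U/\delta)\ge I_0-o(1)$. This proves the second claim.
\end{IEEEproof}

\section{The Converse}

In this section the support is fixed and known to both ends, and $\eta\Lambda^2\to0$. An input with memory might help the receiver by suppressing the fluctuations of $|x|^2$ in the $2S$ real directions along which an error in the taps shows up in $|y|^2$. We prove that this cannot pay. Those directions depend on the channel, and they are spread over too many dimensions for the transmitter to control.

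\subsection{Good Inputs Have White Power Fluctuations}

\begin{lemma}\label{lem:white}
Suppose that $\mi(x;y|h)\ge N\Cc-S\ln(1/\kappa)$. There is a level $K$, with $1\le K=O(\Lambda)$, such that $\check x_n=x_n1\{|x_n|^2\le K\}$ obeys $\E\|x-\check x\|^2=O(S)$. Moreover, $|\check x|^2-1=d+f$ for real vectors $d$ and $f$ that are functions of $x$ and satisfy:
\begin{enumerate}
\item[(a)] $\E d=0$ and $\E\|f\|^2=O(S\Lambda)$;
\item[(b)] $\|\mu\tran d\|_{L^4}=O(\|\mu\|)$ for all $\mu\in\mathbb R^N$, and hence $\|\E dd\tran\|=O(1)$;
\item[(c)] $\E d\tran Wd=\tr W+o(S)$ for deterministic $W\succeq0$ with $\max_nW_{nn}=O(\alpha)$ and $\|W\|\Lambda\to0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For any splitting as in Section~\ref{sec:known}, direct calculation gives
\begin{equation}\label{w}
\frac{|\sqrt\rho M_n\check x_n+v_n|^2}{\varsigma_n^2}-1=a_n(|\check x_n|^2-1)+w_n,\qquad
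w_n=\frac{2\sqrt\rho\re(M_n\check x_nv_n^*)+|v_n|^2-1}{\varsigma_n^2}.
\end{equation}
Given $x$ and the channel, these $w_n$ are independent with mean zero, $L^4$ norm $O(\sqrt K)$, and variance
\begin{equation}\label{varw}
1-a_n^2+2a_n(1-a_n)(|\check x_n|^2-1).
\end{equation}
The last term in \eqref{varw} will be negligible, because (a) implies
\begin{equation}\label{mean}
\alpha\sum_n\big|\E|\check x_n|^2-1\big|\le\alpha(N\E\|f\|^2)^{1/2}=O(S\sqrt{\alpha\Lambda})=o(S).
\end{equation}

\subsection{The Directions of Channel Uncertainty}

Fix $\epsilon>0$ and split the channel with $\tau=\alpha/\epsilon$. Put $\nu=J_\tau/\epsilon$, which tends to $\rho\kappa/\epsilon$. To first order, $\Delta$ changes the output variances by the relative amounts $t_n=2\re(b_n^*D_n)$. Given $m$, the vector $t$ is Gaussian with covariance
\[
\Sigma_{nn'}=2\tau\re(b_n^*b_{n'}r_{n-n'}).
\]
This matrix has rank at most $2S$. Since $b$ is bounded and $A\herm A=NI$, it obeys $\Sigma_{nn}=O(\alpha)$ and $\|\Sigma\|=O(1)$.

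\begin{lemma}\label{lem:proj}
There is an orthogonal projection $\Pi=\Pi(m)$ on $\mathbb R^N$, of rank at most $2S$, such that
\[
\E\tr\Pi=2S-o(S),\qquad\E\tr\Pi\Sigma=2S\nu+o(S),\qquad\max_n\Pi_{nn}=O(\alpha),
\]
and such that $W=\E\{\diag(a)\Pi\diag(a)\}$ obeys $\|W\|\Lambda\to0$.
\end{lemma}

\begin{IEEEproof}
We have $\E\tr\Sigma=2S\nu$. By Lemma~\ref{lem:cov} and \eqref{rt},
\[
\E\tr\Sigma^2=2\tau^2\sum_{n,n'}\E\big[|b_nb_{n'}r_{n-n'}|^2+\re\{(b_n^*b_{n'}r_{n-n'})^2\}\big]=2S\nu^2+O(\eta S).
\]
The $2S$ largest eigenvalues $\lambda_i$ of $\Sigma$ therefore satisfy
\begin{equation}\label{eig}
\E\sum_{i=1}^{2S}(\lambda_i-\nu)^2=O(\eta S).
\end{equation}
Let $V_0$ be spanned by the eigenvectors with $\lambda_i\ge\nu/2$. Then $\E\dim V_0=2S-o(S)$.

Next let $\Omega=\E\{\diag(a)\Sigma\diag(a)\}$. Since $a_nb_n$ has mean zero, Lemma~\ref{lem:cov} gives $\Omega_{nn'}=O(\tau\tilde r_{n-n'}^2)$, and so $\|\Omega\|_F^2=O(\eta S)$. Let $V_1$ be spanned by the eigenvectors of $\Omega$ whose eigenvalues exceed $\vartheta=\eta^{1/4}\Lambda^{-1/2}$. Then $\dim V_1\le\|\Omega\|_F^2/\vartheta^2=O(S\eta^{1/2}\Lambda)=o(S)$.

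Let $\Pi$ project onto $V_0\cap(\diag(a)V_1)^\perp$. The claim on $\tr\Pi$ follows. So does the claim on $\tr\Pi\Sigma$, since $|\tr\Pi(\Sigma-\nu I)|^2\le2S\sum_i(\lambda_i-\nu)^2$ and \eqref{eig} applies. From $\Pi\preceq2\Sigma/\nu$ we get $\Pi_{nn}=O(\alpha)$ and $W\preceq2\Omega/\nu$. Finally, $W$ annihilates $V_1$, so $\|W\|\le2\vartheta/\nu$, and $\vartheta\Lambda=(\eta\Lambda^2)^{1/4}\to0$.
\end{IEEEproof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:conv}
Along any sequence of fixed supports with $\eta\Lambda^2\to0$, and for any inputs,
\[
\mi(x;y)\le N\Cc-S\ln(1/\kappa)+o(S).
\]
\end{lemma}

\begin{IEEEproof}
Since $\mi(x;y)\le\mi(x;y|h)$, we may assume the hypothesis of Lemma~\ref{lem:white}. Reveal $m$ to the receiver, so that
\begin{equation}\label{genie}
\mi(x;y)\le\en(y|m)-\en(y|x,m).
\end{equation}

\emph{Step 1: the entropy given the input.} Let $Q=N^{-1}A\herm\diag(d+f)A$. Then $0\preceq I+Q\preceq N^{-1}A\herm\diag(|x|^2)A$. The matrix $(|r_{n-n'}|^2)_{n,n'}$ is positive semidefinite, with trace $N$ and norm $N/S$. By (a) and (b),
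\[
\E\|Q\|_F^2=\alpha^2\sum_{n,n'}|r_{n-n'}|^2\,\E(d_n+f_n)(d_{n'}+f_{n'})=O(\alpha S\Lambda)=o(S).
\]
Given $(x,m)$, the output is Gaussian. As $\lambda\mapsto\ln(1+\rho\lambda/\epsilon)$ is Lipschitz on $[0,\infty)$,
\begin{equation}\label{hyx}
\en(y|x,m)-N\ln\pi e\ge\E\ln\det\Big(I+\frac\rho\epsilon(I+Q)\Big)=S\ln\Big(1+\frac\rho\epsilon\Big)+o(S).
\end{equation}

\emph{Step 2: decomposing the output power.} Let $u_n=|y_n|^2/\varsigma_n^2-1$, and let $\check y$ be the output for the input $\check x$ with the same channel and noise. By \eqref{w}, $u=u^0+u^1+u^2$, where
\begin{align*}
u^0_n&=a_nd_n+w_n+t_n,\\
u^1_n&=a_nf_n+t_nd_n+t_nf_n+\frac{2\sqrt\rho\re(D_n\check x_nv_n^*)}{\varsigma_n^2}+\frac{\rho|D_n\check x_n|^2}{\varsigma_n^2},\\
u^2_n&=(|y_n|^2-|\check y_n|^2)/\varsigma_n^2 .
\end{align*}

The vector $u^2$ vanishes where $|x_n|^2\le K$, and
\begin{equation}\label{u2}
\E\sum_n|u^2_n|=O(\E\|x-\check x\|^2)=O(S).
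\end{equation}

The five terms of $u^1$ have mean squared norms $O(S\Lambda)$, $O(S)$, $O(\alpha S\Lambda)$, $O(S)$ and $O(\alpha S\Lambda^2)$. The third and fifth are already $o(S)$. After projection by $\Pi$, the first has mean square $\E f\tran Wf=o(S)$. The second has mean square $O(\E\sum_n\Pi_{nn}t_n^2)=O(\alpha S)$ by (b). The fourth also has mean square $O(\alpha S)$, since its entries are conditionally independent with mean zero. Thus
\begin{equation}\label{u1}
\E\|u^1\|^2=O(S\Lambda),\qquad\E\|\Pi u^1\|^2=o(S).
\end{equation}

Given $m$, the three terms of $u^0$ are mutually uncorrelated. By (c), \eqref{varw}, \eqref{mean} and Lemma~\ref{lem:proj},
\begin{equation}\label{u0}
\E\|\Pi u^0\|^2=\tr W+\E\sum_n\Pi_{nn}(1-a_n^2)+\E\tr\Pi\Sigma+o(S)=2S(1+\nu)+o(S).
\end{equation}
Moreover, conditionally on $m$, (b), F4 and $\|\Sigma\|=O(1)$ give
\begin{equation}\label{u04}
\|\mu\tran u^0\|_{L^4}=O(\sqrt\Lambda\,\|\mu\|)\quad\text{for all }\mu\in\mathbb R^N .
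\end{equation}

\emph{Step 3: an auxiliary variable.} Let $c=\nu/(1+\nu)$, let $\zeta\sim\mathcal N(0,I)$ be real and independent of everything else, and set
\[
\theta=c\,\Pi u^0+\sqrt c\,\Pi\zeta .
\]
Given $m$, this is the output of a real Gaussian channel of dimension at most $2S$ with input $\Pi u^0$. By \eqref{u0} and the capacity formula for that channel,
\begin{equation}\label{theta}
\E\theta\tran u^0=2S\nu+o(S),\quad\E\|\theta\|^2=2S\nu+o(S),\quad\mi(\theta;y|m)\le S\ln(1+\nu)+o(S).
\end{equation}

Let $\hat\theta$ be $\theta$ with its entries clipped to $[-\delta,\delta]$, where now $\delta=\alpha^{1/8}$. By \eqref{u04} and $\Pi_{nn}=O(\alpha)$, we have $\|\theta_n\|_{L^4}=O(\sqrt{\alpha\Lambda})$ and $\|u^0_n\|_{L^4}=O(\sqrt\Lambda)$. Also, $|\theta_n-\hat\theta_n|\le\min\{\theta_n^2/\delta,\,|\theta_n|^3/\delta^2\}$. Hence
\[
\E\|\theta-\hat\theta\|^2=O(S\alpha^{3/4}\Lambda^2),\qquad\E|(\theta-\hat\theta)\tran u^0|=O(S\alpha^{1/4}\Lambda^2).
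\]
Write
\[
\hat\theta\tran u=\theta\tran u^0+\theta\tran\Pi u^1-(\theta-\hat\theta)\tran(u^0+u^1)+\hat\theta\tran u^2 .
\]
By these bounds, \eqref{u2}, \eqref{u1} and the Cauchy--Schwarz inequality, every term after the first has expectation $o(S)$. Therefore
\begin{equation}\label{gain}
\E\hat\theta\tran u=2S\nu+o(S).
\end{equation}

\emph{Step 4: the output entropy.} As in the duality method of \cite{LM}, bound $\en(y|m,\theta)$ by the cross entropy with respect to $\prod_n\CN(0,\varsigma_n^2/(1-\hat\theta_n))$. For $|s|\le\delta\le1/2$, we have $-\ln(1-s)-s\le(\frac12+\delta)s^2$. So
\begin{equation}\label{dual}
\en(y|m)\le\sum_n\E\Big[\ln\pi\varsigma_n^2+\frac{|y_n|^2}{\varsigma_n^2}\Big]-\E\hat\theta\tran u+\Big(\frac12+\delta\Big)\E\|\theta\|^2+\mi(\theta;y|m).
\end{equation}
By the power constraint, the sum over $n$ is at most $N[\ln\pi e+\E\ln\varsigma_0^2+\rho\tau\E\varsigma_0^{-2}]$. Taylor expansion in $D_0$ gives
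\[
\Cc=\E\ln\varsigma_0^2+\rho\tau\E\varsigma_0^{-4}+O(\tau^2).
\]
Since $\rho(\varsigma_0^{-2}-\varsigma_0^{-4})=|b_0|^2$, the sum is at most $N\ln\pi e+N\Cc+S\nu+o(S)$. Insert this, \eqref{theta} and \eqref{gain} into \eqref{dual}. The terms linear in $\nu$ cancel, leaving
\[
\en(y|m)\le N\ln\pi e+N\Cc+S\ln(1+\nu)+o(S).
\]
With \eqref{genie} and \eqref{hyx}, this yields
\[
\mi(x;y)\le N\Cc-S\ln\frac{\epsilon+\rho}{\epsilon+\rho\kappa}+o(S).
\]
Let $\epsilon\to0$.
\end{IEEEproof}

\section{Conclusion}

When the delays of a sparse channel have little additive structure, each unknown tap costs $\ln(1/\kappa(\rho))$ nats per block. To first order, its unknown position costs nothing and pilots bring no gain. The value does not depend on the channel length, the support prior, or the tap law within the class \eqref{taps}.

Theorem~\ref{thm:main} is a limit at fixed SNR, and we do not claim that it is accurate for small $S$ or uniform in $\rho$. The following questions remain open here:
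i) the exact price for supports of large additive energy, such as contiguous taps;
ii) the price for delays that lie off the sampling grid;
iii) the capacity at a fixed ratio $S/N$; and
iv) whether a polynomial-time receiver can attain the price $\ln(1/\kappa)$.

\appendix[Proof of Lemma~\ref{lem:white}]

Use the splitting with $\tau=0$, so that $M=G$ and $\varsigma=\sigma$. Let $p=|x|^2$. Since $G_n$ converges in law to $\CN(0,1)$, there is $a_0\in(0,1)$ with $\Pr\{a_n\ge a_0\}\ge1/2$ for large $S$. In particular, $\bar a=\E a_n\ge a_0/2$.

\emph{Coupling.} We apply a transportation inequality to the output of a good input, an idea used in \cite{PV}. Let $z_n=y_n/\sigma_n$. Then $\E\|z\|^2\le N$ and $\en(z|h)=\mi(x;y|h)+N\ln\pi e-N\Cc$. The average relative entropy of the law of $z$ given $h$, with respect to $\CN(0,I)$, is therefore at most $N\Cc-\mi(x;y|h)=O(S)$. By F2, applied conditionally on $h$, there is $z'\sim\CN(0,I)$, independent of $h$, with $\E\|z-z'\|^2=O(S)$.

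\emph{Large symbols.} Let $K=12\Lambda/a_0$. We have $a_np_n\le3(|z_n-z'_n|^2+|z'_n|^2+|v_n|^2)$. On the event $\{a_n\ge a_0,\ p_n>K\}$, it follows that
\[
\frac{a_0p_n}2\le3|z_n-z'_n|^2+3(|z'_n|^2-\Lambda)^++3(|v_n|^2-\Lambda)^+ .
\]
Each positive part has mean $e^{-\Lambda}\le\alpha$, and $a_n$ is independent of $x$. Taking expectations and summing over $n$ gives $\E\|x-\check x\|^2=O(S)$.

\emph{Proof of (a) and (b).} Let $\check z_n=(\sqrt\rho G_n\check x_n+v_n)/\sigma_n$, so that $\E\|\check z-z'\|^2=O(S)$. Put $u'=|z'|^2-1$, $f^\circ=|\check z|^2-|z'|^2$ and $X_n=\max\{|v_n|^2,|z'_n|^2\}$. If $X_n\le K$, then $(f_n^\circ)^2\le9K|\check z_n-z'_n|^2$. Otherwise $|f_n^\circ|\le4X_n$, and $\E X_n^21\{X_n>K\}=O(K^2e^{-K})=O(\alpha)$. Hence $\E\|f^\circ\|^2=O(S\Lambda)$. By \eqref{w},
\begin{equation}\label{rep}
u'+f^\circ=a\odot(|\check x|^2-1)+w .
\end{equation}
Taking expectations given $x$ shows that $|\check x|^2-1=d+f$, with
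\[
d=\E\{u'|x\}/\bar a,\qquad f=\E\{f^\circ|x\}/\bar a .
\]
The entries of $u'$ are i.i.d.\ with mean zero. Jensen's inequality and F4 give (a) and (b).

\emph{Proof of (c).} For a random vector $s$, define the seminorm $[s]=(\E s\tran Ws)^{1/2}$. Note that $\tr W=O(S)$. Fix $\epsilon\in(0,1)$, and let $\phi_n=1/\max\{a_n,\epsilon\}$ and $\chi_n=\phi_na_n\in[0,1]$. Multiplying \eqref{rep} by $\phi$ gives
\[
\phi\odot u'=\chi\odot d+\phi\odot w+(\chi\odot f-\phi\odot f^\circ).
\]
The last term has squared seminorm $O(\|W\|S\Lambda)=o(S)$. The first two terms on the right are orthogonal, since $\E\{w|x,h\}=0$. As $u'$ is independent of $h$ and its entries have unit variance,
\[
[\phi\odot u']^2=\E\phi_0^2\,\tr W .
\]
By \eqref{varw} and \eqref{mean}, the latter using only (a),
\[
[\phi\odot w]^2=\E\{\phi_0^2(1-a_0'^2)\}\tr W+o(S),
\]
where $a_0'$ denotes the entry of the vector $a$ at $n=0$. Subtracting gives
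\[
[\chi\odot d]^2=\E\chi_0^2\,\tr W+o(S).
\]
Finally, $\chi$ is independent of $d$, so (b) gives $[(1-\chi)\odot d]^2=O(S\,\E(1-\chi_0)^2)$, with a constant that does not depend on $\epsilon$. Since $\E(1-\chi_0)^2\le\Pr\{a_n<\epsilon\}$, whose limit tends to zero with $\epsilon$, letting $\epsilon\to0$ proves (c). \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{KS} A. P. Kannu and P. Schniter, ``On communication over unknown sparse frequency-selective block-fading channels,'' arXiv:1006.1548.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
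\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\bibitem{LV} Y. Liang and V. V. Veeravalli, ``Capacity of noncoherent time-selective Rayleigh-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{Vik} H. Vikalo, B. Hassibi, B. Hochwald, and T. Kailath, ``On the capacity of frequency-selective channels in training-based transmission schemes,'' \emph{IEEE Trans. Signal Process.}, vol. 52, 2004.
\bibitem{Xio} Y. Xiong, W. Zhao, F. Liu, S. Jin, and J. Zhang, ``Exact degrees of freedom of spatially sparse MIMO channels without prior CSI,'' arXiv:2609.07926.
\bibitem{BPS} E. Biglieri, J. Proakis, and S. Shamai, ``Fading channels: Information-theoretic and communications aspects,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{DM} M. D\"orpinghaus and H. Meyr, ``On the achievable rate of stationary Rayleigh flat-fading channels with Gaussian inputs,'' arXiv:1103.0326.
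\bibitem{JLM} N. Jindal, A. Lozano, and T. L. Marzetta, ``What is the value of joint processing of pilots and data in block-fading channels?'' arXiv:0905.0838.
\bibitem{DSBS} G. Durisi, U. G. Schuster, H. B\"olcskei, and S. Shamai, ``Noncoherent capacity of underspread fading channels,'' arXiv:0804.1748.
\bibitem{HS} G. Hariharan and A. M. Sayeed, ``Non-coherent capacity and reliability of sparse multipath channels in the wideband regime,'' arXiv:0705.2848.
\bibitem{CB} B. S. Clarke and A. R. Barron, ``Information-theoretic asymptotics of Bayes methods,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, 1990.
\bibitem{Baj} W. U. Bajwa, J. Haupt, A. M. Sayeed, and R. Nowak, ``Compressed channel sensing: A new approach to estimating sparse multipath channels,'' \emph{Proc. IEEE}, vol. 98, 2010.
\bibitem{BE} T. Bendory and D. Edidin, ``Toward a mathematical theory of the crystallographic phase retrieval problem,'' \emph{SIAM J. Math. Data Sci.}, vol. 2, 2020.
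\bibitem{GR} S. Ghosh and P. Rigollet, ``Sparse multi-reference alignment: Phase retrieval, uniform uncertainty principles and the beltway problem,'' arXiv:2106.12996.
\bibitem{TS} L. V. Truong and J. Scarlett, ``Support recovery in the phase retrieval model: Information-theoretic fundamental limits,'' arXiv:1901.10647.
\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{WSV} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{KL} T. Koch and A. Lapidoth, ``Gaussian fading is the worst fading,'' arXiv:0902.3372.
\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
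\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\end{thebibliography}

\end{document}
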